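# Rank functions, joins in the Bruhat order and Verma modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ko, Mazorchuk and Mrđen proved that, in type $A$, joins in the Bruhat order correspond to intersections of Verma modules. We give a short proof which uses only the PBW theorem and translation functors. It rests on extending the rank functions of permutations to non-negative additive invariants of modules. With the same invariants we prove, in all types and without computer calculations, that every Verma module in the principal block is the intersection of those indexed by its distinguished join-irreducible elements. This is the intersection conjecture of the same authors, and it is equivalent to their statement on socles.

## 1. Introduction

Fix a complex semisimple Lie algebra $\mathfrak g=\mathfrak n^+\oplus\mathfrak h\oplus\mathfrak n^-$. Its Weyl group $W$ has identity $e$, longest element $w_0$ and Bruhat order $\le$. Write $\Delta_w$ for the Verma module of highest weight $w\rho-\rho$, and $L_w$ for its simple top. Each $\Delta_w$ is a submodule of $\Delta_e$ in a unique way, and
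$$\Delta_w\subseteq\Delta_x\iff w\ge x. \tag{1}$$
We write $\bigvee U$ for the join (least upper bound) of $U\subseteq W$, when it exists. The empty join is $e$ and the empty intersection is $\Delta_e$. Our first goal is a simple proof of the following theorem from [KMM2].

**Theorem A.** *Let $\mathfrak g=\mathfrak{sl}_n$, $U\subseteq W$ and $w\in W$. Then $w=\bigvee U$ if and only if $\Delta_w=\bigcap_{x\in U}\Delta_x$.*

In [KMM2] this is deduced from the description of the socle of $\Delta_e/\Delta_w$ in [KMM1]. That description depends on the Kazhdan–Lusztig theorem, Koszulity, twisting functors, the Kazhdan–Lusztig polynomials of the penultimate cell and an enumeration of bigrassmannian permutations. In closely related work, Ko [Ko] identifies the poset of all intersections with the poset of alternating sign matrices.

Our proof needs none of these tools. We attach to every subquotient $X$ of $\Delta_e/\Delta_{w_0}$ a matrix of non-negative integers $r_{ij}(X)$, read off from its character. This matrix is additive in $X$, and it is non-zero on every non-zero submodule of $\Delta_e/\Delta_w$. Theorem A follows because the rank matrix of a join of permutations is the entrywise maximum of their rank matrices.

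Theorem A fails in type $E_6$, and [KMM2] proposes a substitute. An element $b$ is *join-irreducible* if it is not the join of a subset of $W\setminus\{b\}$. Let $\mathbf{JI}(w)$ consist of the join-irreducible $x\le w$ whose left and right descent sets are contained in those of $w$. Let $\mathbf{JM}(w)$ be the set of maximal elements of $\mathbf{JI}(w)$.

**Theorem B.** *For every $\mathfrak g$ and every $w\in W$, we have*
$$\Delta_w=\bigcap_{x\in\mathbf{JM}(w)}\Delta_x .$$
*Equivalently, the natural maps $\operatorname{soc}(\Delta_e/\Delta_w)\to\operatorname{soc}(\Delta_e/\Delta_x)$, for $x\in\mathbf{JM}(w)$, have zero common kernel.*

The two forms are equivalent because the common kernel is the socle of the finite length module $(\bigcap_x\Delta_x)/\Delta_w$. The first form is the main conjecture of [KMM2]. The second is stated there as a theorem, with a type-by-type argument which uses a computer in types $E$ and $F$. That argument [KMM2, Subsection 4.4] selects join-irreducible elements accounting for a given socle constituent, and then uses that they lie below $w$. We could not justify this step, and our proof is independent of it. We do not treat the explicit socles or the bounds on extensions in [KMM2].

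Several ingredients have earlier sources. Expanding a character at the origin is a classical device, see [Jo]. The relation between joins and rank functions of permutations goes back to [LS], and the reduction to double cosets to [GK]. Rank functions occur in [KMM1] as the degrees of socle constituents. Subsection 4.2 is modelled on the ideals of preprojective algebras indexed by $W$ in [BIRS, Mi], although it uses no result about them.

Section 2 lists the standard facts we use. Section 3 contains the whole proof of Theorem A. Section 4 proves Theorem B.

## 2. Preliminaries

### 2.1. Double cosets

Let $\alpha_i$, $s_i$, $\omega_i$ and $\omega_i^\vee$ be the simple roots, simple reflections, fundamental weights and fundamental coweights. Let $e_i,f_i$ be the Chevalley generators of $\mathfrak g$.

Write $W_{(i)}$ for the subgroup generated by the $s_k$ with $k\ne i$. We call $W_{(i)}wW_{(j)}$ an *$(i,j)$-coset*. Every one-sided or two-sided parabolic coset has a least and a greatest element, and passing to either of them preserves the Bruhat order; see [BB, Chapter 2] and [HS]. The least element of an $(i,j)$-coset has no left descent other than $s_i$ and no right descent other than $s_j$.

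### 2.2. Category $\mathcal O$

Let $\mathcal O_0$ be the principal block of category $\mathcal O$. Besides (1), Section 3 uses only the following facts from [Hu, Chapters 1 and 7].

**(O1)** The classes $[\Delta_y]$ form a basis of the Grothendieck group of $\mathcal O_0$.

**(O2)** If $s_iw>w$ and $v_w$ is the highest weight vector of $\Delta_w$, then $f_i^av_w$ generates $\Delta_{s_iw}$, where $a=\langle w\rho,\alpha_i^\vee\rangle>0$.

**(O3)** For each dominant integral weight $\lambda$, an exact translation functor sends every $\Delta_y$ to the Verma module of highest weight $y\lambda-\rho$.

Section 4 also uses the following facts from [Hu, Chapters 4 and 7].

**(O4)** Each $\Delta_w$ has socle $L_{w_0}=\Delta_{w_0}$.

**(O5)** The wall-crossing functor $\theta_k$ is exact and self-adjoint. We have $[\theta_k\Delta_y]=[\Delta_y]+[\Delta_{ys_k}]$. If $ys_k>y$, there is an exact sequence
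$$0\to\Delta_y\to\theta_k\Delta_y\to\Delta_{ys_k}\to0.$$
Moreover, $\theta_kL_u=0$ if and only if $us_k>u$, and $\theta_k$ kills the kernel of the adjunction map $X\to\theta_kX$.

## 3. Rank functions and joins in type $A$

### 3.1. Rank functions of modules

In this subsection $\mathfrak g$ is arbitrary. For $w\in W$, put
$$r_{ij}(w)=\langle\omega_j-w\omega_j,\omega_i^\vee\rangle\in\mathbb Z.$$
This function is constant on $(i,j)$-cosets.

For $X\in\mathcal O_0$, write $[X]=\sum_yc_y[\Delta_y]$. Call $X$ *small* if $\sum_yc_y=0$, and in that case put
$$r_{ij}(X)=\sum_yc_y\langle y\omega_j,\omega_i^\vee\rangle=-\sum_yc_y\,r_{ij}(y).$$
These numbers are additive on short exact sequences. For $x\le w$, the module $\Delta_x/\Delta_w$ is small and
$$r_{ij}(\Delta_x/\Delta_w)=r_{ij}(w)-r_{ij}(x). \tag{2}$$

**Proposition 3.1.**

(a) *Subquotients of small modules are small, and $r_{ij}(X)\ge0$ for every small $X$.*

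(b) *If $X$ is a non-zero submodule of $\Delta_e/\Delta_w$, then $r_{ij}(X)>0$ for some $i,j$.*

*Proof.* (a) Let $X\in\mathcal O_0$, and let $Y$ be its image under the functor (O3). Choose $h\in\mathfrak h$ with $\langle\alpha_k,h\rangle>0$ for all $k$. For $t>0$, the character formula for Verma modules gives
$$\sum_yc_y\exp(t\langle y\lambda,h\rangle)=\prod_{\beta>0}\bigl(1-\exp(-t\langle\beta,h\rangle)\bigr)\sum_\nu\dim Y_\nu\,\exp(t\langle\nu+\rho,h\rangle). \tag{3}$$
The right side is non-negative. Letting $t\to0$ gives $\sum_yc_y\ge0$. This sum is additive in $X$, so subquotients of small modules are small.

If $X$ is small, the left side of (3) vanishes at $t=0$. Its derivative there, $\sum_yc_y\langle y\lambda,h\rangle$, is therefore non-negative. Take $\lambda=\omega_j$ and let $h$ tend to $\omega_i^\vee$.

(b) Write $X=M/\Delta_w$. Identify $\Delta_e$ with $U(\mathfrak n^-)$, and pass to associated graded spaces for the PBW filtration. By (O2), the left ideal $\Delta_w$ is generated by a product of the elements $f_k$. Hence $\operatorname{gr}\Delta_w$ is the ideal $(F)$ of the polynomial ring $S(\mathfrak n^-)$, where $F$ is a monomial in the $f_k$.

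The ideal $\operatorname{gr}M$ strictly contains $(F)$, so it contains a weight vector $G\notin(F)$. The annihilator of $G$ in $S(\mathfrak n^-)/(F)$ is generated by $F/\gcd(F,G)$, which is divisible by some $f_k$. Thus $\operatorname{gr}M/(F)$ has the subquotient $S(\mathfrak n^-)/(f_k)$, up to a shift of weights.

Now use (3) with $\lambda=\rho=\sum_j\omega_j$, $Y=X$ and $h=\sum_i\omega_i^\vee$. For some real constant $c$, we obtain
$$\sum_yc_y\exp(t\langle y\rho,h\rangle)\ge\exp(ct)\bigl(1-\exp(-t)\bigr)\qquad(t>0).$$
Both sides vanish at $t=0$. Comparing derivatives gives $\sum_{i,j}r_{ij}(X)\ge1$. ∎

By (a), $r_{ij}$ cannot increase on passing to a subquotient. By (2), it is also order-preserving on $W$.

### 3.2. Type $A$

Let $W=S_n$. Then
$$r_{ij}(w)=\min(i,j)-|\{k\le j: w(k)\le i\}|,$$
and two permutations lie in the same $(i,j)$-coset exactly when $r_{ij}$ agrees on them.

**Lemma 3.2** (cf. [LS]). *If $w=\bigvee U$, then for all $i,j$ there is $x\in U\cup\{e\}$ with $r_{ij}(x)=r_{ij}(w)$.*

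*Proof.* Suppose that $r_{ij}(y)<r_{ij}(w)$. Then there are $k\le j<l$ with $y(k)\le i<y(l)$. Exchanging these two values moves $y$ up in the Bruhat order and raises $r_{ij}$ by one. Repeating this, we see that $y$ lies below the greatest element $z$ of the $(i,j)$-coset on which $r_{ij}$ equals $r_{ij}(w)-1$.

If the lemma failed, $z$ would be an upper bound of $U$. This would give $w\le z$, although $r_{ij}(z)<r_{ij}(w)$. ∎

*Proof of Theorem A.* Let $w=\bigvee U$ and $X=(\bigcap_{x\in U}\Delta_x)/\Delta_w$. Given $i,j$, choose $x$ as in Lemma 3.2. Since $X\subseteq\Delta_x/\Delta_w$, we have
$$0\le r_{ij}(X)\le r_{ij}(w)-r_{ij}(x)=0.$$
Hence $X=0$ by Proposition 3.1(b).

Conversely, let $\Delta_w=\bigcap_{x\in U}\Delta_x$. By (1), an element $z$ is an upper bound of $U$ if and only if $\Delta_z\subseteq\Delta_w$, that is, $z\ge w$. ∎

## 4. Join-irreducible elements and Verma modules

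### 4.1. Strategy

Now $\mathfrak g$ is arbitrary. A small simple module $L$ *has type $(i,j)$* if $r_{ij}(L)>0$. By Proposition 3.1(b), every simple submodule of $\Delta_e/\Delta_w$ has a type.

The next lemma is a version of [KMM1, Propositions 3 and 6]. The localization in its proof is that of Deodhar [De].

**Lemma 4.1.** *Let $L=L_u$ have type $(i,j)$.*

(a) *The only left ascent of $u$ is $s_i$, and its only right ascent is $s_j$.*

(b) *If $L$ embeds in $\Delta_e/\Delta_w$, then $s_iw<w$ and $ws_j<w$.*

*Proof.* (a) As $L$ is small, $u\ne w_0$, so $u$ has ascents on both sides. If $s_ku>u$, then $L$ is a quotient of $\Delta_u/\Delta_{s_ku}$. Thus $r_{ij}(s_ku)>r_{ij}(u)$, which forces $k=i$. The argument on the right is the same.

(b) Let $M\subseteq\Delta_e$ be the preimage of $L$.

Suppose $ws_j>w$. By (a), $\theta_jL=0$, so $\operatorname{Ext}^1_{\mathcal O}(L,\theta_j\Delta_w)=0$. Also $\operatorname{Hom}(L,\Delta_{ws_j})=0$ by (O4). The sequence in (O5) gives $\operatorname{Ext}^1_{\mathcal O}(L,\Delta_w)=0$. Hence $L$ embeds in $M$, contrary to (O4).

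Suppose $s_iw>w$. By (a) and (O2), $f_i$ acts locally nilpotently on $L$, and it acts injectively on $M$. So $M$ embeds in the Ore localization
$$\Delta_w[f_i^{-1}]=\bigoplus_{m\in\mathbb Z}U(\mathfrak u)f_i^mv_w .$$
Here $\mathfrak u$ is spanned by the negative root vectors other than $f_i$, and each summand is free over $U(\mathfrak u)$. We have
$$[e_i,\mathfrak u]\subseteq\mathfrak u,\qquad e_if_i^mv_w=m(a-m)f_i^{m-1}v_w,$$
with $a>0$ as in (O2). If the lowest non-zero component of a vector has index $m<0$, then $e_i$ sends it to a vector whose lowest non-zero component has index $m-1$. But $e_i$ is locally nilpotent on $M$. Hence $M\subseteq\Delta_w$, a contradiction. ∎

**Corollary 4.2.** *Let $z$ be least in its $(i,j)$-coset. If $r_{ij}$ vanishes on the image of $\Delta_y$ in $\Delta_e/\Delta_z$, then $z\le y$.*

*Proof.* By Lemma 4.1(b), any simple submodule of the image has type $(i,j)$. So the image is zero. ∎

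Put $\Delta_b^+=\bigcap_{x<b}\Delta_x$. If $r_{ij}(\Delta_b^+/\Delta_b)>0$, then (2) shows that
$$b\ne e\quad\text{and}\quad r_{ij}(x)<r_{ij}(b)\ \text{ for all }x<b. \tag{4}$$
In particular, $b$ is least in its $(i,j)$-coset.

**Proposition 4.3.** *If $\Delta_b^+\ne\Delta_b$, then $b$ is join-irreducible.*

*Proof of Theorem B, assuming Proposition 4.3.* Let $L=M/\Delta_w$ be a simple submodule of $\Delta_e/\Delta_w$, of type $(i,j)$. Choose a minimal $b\le w$ with $M\not\subseteq\Delta_b$. Then $L$ embeds in $\Delta_b^+/\Delta_b$, so $b$ is join-irreducible.

By (4), the only left descent of $b$ is $s_i$ and its only right descent is $s_j$. Lemma 4.1(b) now gives $b\in\mathbf{JI}(w)$. Choose $x\in\mathbf{JM}(w)$ with $x\ge b$. Then $M\not\subseteq\Delta_x$. Thus $(\bigcap_{x\in\mathbf{JM}(w)}\Delta_x)/\Delta_w$ has no simple submodule, and is zero. ∎

It remains to prove Proposition 4.3. Fix $b$ with $\Delta_b^+\ne\Delta_b$, and choose $i,j$ with $r_{ij}(\Delta_b^+/\Delta_b)>0$. It suffices to find an element which lies above every $x<b$ but not above $b$.

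Since $b$ has one left descent, it belongs to the Weyl group of one simple ideal of $\mathfrak g$. For $x\le b$, the module $\Delta_x$ is the tensor product of a Verma module for that ideal with a fixed module. We may therefore assume that $\mathfrak g$ is simple.

**Lemma 4.4.** *Let $y\not\ge b$. Either of the following conditions implies that $b$ is join-irreducible.*

(a) *We have $z\le y$ for every $z<b$ which is least in its $(i,j)$-coset.*

(b) *The function $r_{ij}$ vanishes on the image of $\Delta_y$ in $\Delta_e/\Delta_b^+$.*

*Proof.* By Corollary 4.2, (b) implies (a). Assume (a), and let $\tilde y$ be the greatest element of the $(i,j)$-coset of $y$. Then $x\le\tilde y$ for all $x<b$. Since $b$ is least in its coset, $b\le\tilde y$ would imply $b\le y$. ∎

### 4.2. Types $A$, $D$ and $E$

In this subsection only, we use the Koszul grading of $\mathcal O_0$; see [BGS, St]. We need the following standard properties.

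- The module $\Delta_e$ is graded, and all $\Delta_w$ are graded submodules. Simple modules have graded projective covers.
- The functor $\theta_k$ has a graded lift for which the adjunction map $X\to\theta_kX$ raises degrees by one.
- If $L$ is simple and lies in degree $m$, then all composition factors of $\theta_kL$ not isomorphic to $L$ lie in degree $m$.

Write $l\sim k$ for adjacency in the Dynkin diagram, and define $i^*$ by $-w_0\alpha_{i^*}=\alpha_i$. By (2),
$$r_{ik}(\Delta_{w_0s_k}/\Delta_{w_0})=\delta_{k,i^*}.$$
So $\Delta_{w_0s_{i^*}}/\Delta_{w_0}$ has exactly one composition factor of type $(i,i^*)$. Let $m_0$ be its degree. A factor in degree $m$ is said to have *height* $m_0-m$.

For a small graded module $X$, put
$$\chi_k(X)=\sum_Lr_{ik}(L)\,q^{\operatorname{height}(L)},\qquad\chi(X)=\sum_k\chi_k(X),$$
where $L$ runs over the graded composition factors of $X$. Inequalities between Laurent polynomials are meant coefficientwise.

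**Lemma 4.5.** *Let $X$ be a graded submodule of $\Delta_e/\Delta_w$. If $ws_k>w$, then*
$$\chi_k(X)\le q\sum_{l\sim k}\chi_l(X).$$
*If $w=w_0$, the same holds with $\delta_{k,i^*}$ added to the right side.*

*Proof.* Let $ws_k>w$. By Lemma 4.1, $\theta_k$ kills no simple submodule of $X$. So $X\to\theta_kX$ is injective, and $\chi_k(X)\le q\chi_k(\theta_kX)$.

Since $\omega_k+s_k\omega_k=\sum_{l\sim k}\omega_l$, (O5) gives $r_{ik}(\theta_kL)=\sum_{l\sim k}r_{il}(L)$ for every small simple $L$. If $\theta_kL\neq0$, then $L$ is not of type $(i,k)$. Thus all factors of type $(i,k)$ in $\theta_kL$ have the same height as $L$. By exactness, $\chi_k(\theta_kX)=\sum_{l\sim k}\chi_l(X)$.

For $w=w_0$, apply the first case to the image of $X$ in $\Delta_e/\Delta_{w_0s_k}$. The kernel contributes at most $\delta_{k,i^*}$. ∎

Apply the lemma to $Q=\Delta_e/\Delta_{w_0}$, and induct on the height. This shows that $\chi(Q)=1+O(q)$. It also shows that every exponent in $\chi_k(Q)$ has the parity of the distance from $k$ to $i^*$.

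**Lemma 4.6.** *For each $d\ge0$, there is $y_d\in W$ such that $\chi(\Delta_{y_d}/\Delta_{w_0})$ has only exponents $<d$, and $\chi(\Delta_e/\Delta_{y_d})$ has only exponents $\ge d$.*

*Proof.* Take $y_0=w_0$. Given $y_d$, let $P$ be the set of vertices whose distance from $i^*$ has the parity of $d$. Let $y_{d+1}$ be the least element of $y_d\langle s_k:k\in P\rangle$.

For $k\notin P$, we have $r_{ik}(y_{d+1})=r_{ik}(y_d)$, so $\chi_k$ is unchanged on both modules. By parity it contains no term $q^d$. This gives the required bounds for $\chi_k$.

For $k\in P$, all neighbours of $k$ lie outside $P$, and $y_{d+1}s_k>y_{d+1}$. The bounds follow from Lemma 4.5, applied to $\Delta_{y_{d+1}}/\Delta_{w_0}\subseteq Q$ and to $\Delta_e/\Delta_{y_{d+1}}$. ∎

**Lemma 4.7.** *Let $M\subseteq\Delta_e$ be a graded submodule with simple top of type $(i,k)$ and height $d$. Suppose that $M\not\subseteq\Delta_w$. Then there is $x\le w$, least in $xW_{(k)}$, such that*
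$$M\not\subseteq\Delta_x\quad\text{and}\quad\chi(\Delta_e/\Delta_x)=q^d+O(q^{d+1}).$$

*Proof.* Every non-zero quotient of $M$ has the top of $M$ as a composition factor. This has two consequences. First, if $M\not\subseteq\Delta_x$, then $q^d$ occurs in $\chi_k(\Delta_e/\Delta_x)$. Second, by (2), the condition $M\not\subseteq\Delta_x$ depends only on $xW_{(k)}$.

We induct on $d$. For $d=0$, take the least element of $wW_{(k)}$ and use $\chi(Q)=1+O(q)$.

Let $d>0$. Let $u$ be the greatest element of $wW_{(k)}$, unless this is $w_0$, in which case let $u=w_0s_k$. Then $us_k>u$ and $M\not\subseteq\Delta_u$. In the second case, the latter holds because $\chi_k(\Delta_u/\Delta_{w_0})$ is constant.

By Lemma 4.5, the image of $M$ in $\Delta_e/\Delta_u$ has a factor of type $(i,l)$ and height $d-1$, for some $l\sim k$. Mapping its projective cover to $M$, we get a graded submodule $M'\subseteq M$ which has this factor as its top and is not contained in $\Delta_u$. Let $x'\le u$ be the element given by induction for $M'$, and let $x$ be least in $x'W_{(k)}$. Then $x\le w$. Also $M\not\subseteq\Delta_x$, since $M'\not\subseteq\Delta_{x'}$.

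As $x'$ is least in $x'W_{(l)}$, we have $x's_k>x'$. Lemma 4.5 gives
$$\chi_k(\Delta_e/\Delta_x)\le\chi_k(\Delta_e/\Delta_{x'})\le q\,\chi(\Delta_e/\Delta_{x'})=q^d+O(q^{d+1}),$$
and $q^d$ does occur on the left. Finally, $xs_m>x$ for all $m\ne k$. By Lemma 4.5, the lowest exponent of $\chi(\Delta_e/\Delta_x)$ therefore occurs only in $\chi_k$. ∎

*Proof of Proposition 4.3 in types $A$, $D$ and $E$.* The graded module $\Delta_b^+/\Delta_b$ has a factor of type $(i,j)$, say of height $d$. Choose a graded submodule $M\subseteq\Delta_b^+$ with this top and with $M\not\subseteq\Delta_b$.

Since $M\subseteq\Delta_x$ for all $x<b$, Lemma 4.7 for $w=b$ must return $x=b$. Hence
$$\chi(\Delta_e/\Delta_b)=q^d+O(q^{d+1}).$$
The term $q^d$ comes from $\Delta_b^+/\Delta_b$, so $\chi(\Delta_e/\Delta_b^+)$ has only exponents $>d$.

Let $y=y_{d+1}$. By Lemma 4.6, $\chi$ vanishes on the image of $\Delta_y$ in $\Delta_e/\Delta_b^+$. Moreover $b\not\le y$, because $q^d$ occurs in $\chi(\Delta_e/\Delta_b)$ but not in $\chi(\Delta_e/\Delta_y)$. Lemma 4.4(b) applies. ∎

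### 4.3. Unit steps

Let $g$ be the greatest common divisor of the values of $r_{ij}$ on $W$. It divides $r_{ij}(X)$ for all small $X$. Say that $b$ has a *unit step* if $r_{ij}(y)=r_{ij}(b)-g$ for some $y<b$.

In that case $r_{ij}(\Delta_y/\Delta_b)=g\le r_{ij}(\Delta_b^+/\Delta_b)$. So $r_{ij}(\Delta_y/\Delta_b^+)=0$, and $b$ is join-irreducible by Lemma 4.4(b). The remaining types therefore reduce to the following combinatorial statement.

**Lemma 4.8.** *In types $B$, $C$, $F_4$ and $G_2$, an element $b$ satisfying (4) has a unit step or is join-irreducible.*

Let $\gamma$ and $\delta$ be positive multiples of $\omega_i$ and $\omega_j$ in the Euclidean reflection representation. Then $r_{ij}(w)$ is a positive multiple of $(\gamma,\delta)-(\gamma,w\delta)$. Hence the lemma depends only on the Coxeter system. It is invariant under $(b,i,j)\mapsto(b^{-1},j,i)$ and under automorphisms of the Coxeter graph.

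Put $\mu=b\delta$, so that $(\gamma,\mu)<(\gamma,\delta)$. If $t$ is a reflection, then $tw$ and $w$ are comparable. So $b$ has a unit step if some reflection raises $(\gamma,\mu)$ by the amount corresponding to $g$. As $b$ is least in its $(i,j)$-coset, we may first replace $\mu$ by any $W_{(i)}$-conjugate.

### 4.4. Types $B$ and $C$

The group $W$ acts on $\mathbb R^n$ by signed permutations. Take $\gamma=(1^p,0^{n-p})$ and $\delta=(1^m,0^{n-m})$. By symmetry we may assume $p\le m$. Then $(\gamma,\mu)<p$.

If $m=n$, all values of $(\gamma,w\delta)$ have the parity of $p$. We have $\mu_k=-1$ for some $k\le p$, and changing this sign gives a unit step.

Let $m<n$. If $\mu_k=0$ for some $k\le p$, then $\mu_l\neq0$ for some $l>p$. Otherwise, $\mu_k=-1$ for some $k\le p$ and $\mu_l=0$ for some $l>p$. In both cases a signed transposition of $k$ and $l$ raises $(\gamma,\mu)$ by one. This is a unit step.

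### 4.5. Type $F_4$

We use the standard coordinates, with simple roots
$$(0,1,-1,0),\quad(0,0,1,-1),\quad(0,0,0,1),\quad\tfrac12(1,-1,-1,-1).$$
By the symmetries above, there are three cases.

**Case $j=1$.** Take $\delta=\omega_1$, so that $\mu$ is a long root. The reflection $s_i$ lowers $r_{ij}(b)$ by $-\langle\mu,\alpha_i^\vee\rangle>0$.

If $\alpha_i$ is short, its coroot takes only the values $0,\pm2$ on long roots. Thus $g=2$, and $s_i$ gives a unit step. If $\alpha_i$ is long, $s_i$ gives a unit step unless $\mu=-\alpha_i$. In that case the reflection in $\alpha_1+\alpha_2$ does.

**Case $(i,j)=(2,3)$.** Take $\gamma=(2,1,1,0)$ and $\delta=\frac12(3,1,1,1)$. All $(\gamma,w\delta)$ are integers, and $(\gamma,\mu)<4$. One of $\mu$, $s_4\mu$, $s_4s_3\mu$ has integer coordinates. So we may assume that $\mu$ is a signed permutation of $(1,1,1,0)$.

A signed transposition raises $(\gamma,\mu)$ by one in each of the following situations:

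- $0\in\{\mu_2,\mu_3\}$;
- $\mu_4=0$ and $-1\in\{\mu_2,\mu_3\}$;
- $\mu_1=0$ and $1\in\{\mu_2,\mu_3\}$.

Up to $s_3$, this leaves $(-1,1,1,0)$ and $(0,-1,-1,-1)$. For both, the reflection in $\frac12(1,1,-1,1)$ raises $(\gamma,\mu)$ by one.

**Case $(i,j)=(2,2)$.** Take $\gamma=\delta=(2,1,1,0)$. The $(2,2)$-cosets correspond to the $W_{(2)}$-orbits on signed permutations $\nu$ of $\gamma$. The label
$$[k,p]=[(\gamma,\nu),\,|\nu_2-\nu_3|]$$
is constant on orbits. Each orbit has one representative with $\nu_2\ge\nu_3$, $\nu_4\ge0$ and $\nu_1\ge\nu_2+\nu_3+\nu_4$. Writing bars for minus signs, these representatives are
$$\begin{gathered}
2110,\ 2101,\ 21\bar10,\ 20\bar11,\ 12\bar10,\ 2\bar1\bar10,\ 10\bar12,\ 11\bar20,\ 10\bar21,\\
1\bar1\bar20,\ 01\bar21,\ 0\bar1\bar12,\ 0\bar1\bar21,\ \bar11\bar20,\ \bar10\bar21,\ \bar1\bar1\bar20,\ \bar2\bar1\bar10.
\end{gathered}$$
Their labels are distinct, namely
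$$[\pm6,0],\ [\pm5,1],\ [\pm4,2],\ [\pm3,1],\ [\pm3,3],\ [\pm2,0],\ [\pm1,1],\ [\pm1,3],\ [0,2].$$

Order the cosets by their least elements. Each arrow below is a reflection which lowers $k$, and hence goes up in this order:
$$\begin{gathered}
2110\to1210\to1201\to1102\to0112\to01\bar12,\\
1201\to12\bar10\to11\bar20\to10\bar21,\qquad 12\bar10\to\bar1210,\\
1102\to1\bar102\to0\bar112,\qquad 1102\to11\bar20.
\end{gathered}$$
With each $*$ standing independently for $1$ or $3$, we obtain
$$[6,0]<[5,1]<[4,2]<[3,*]<[1,*]<[0,2],\qquad[3,1]<[2,0]<[0,2].$$
Multiplication by $w_0=-1$ reverses the order and changes the sign of $k$, which gives the mirror relations.

These relations supply a unit step unless the label $[k,p]$ of $b$ is one of
$$[1,1],\quad[1,3],\quad[-2,0],\quad[-3,3].$$
In these four cases, let $y$ be the least element of the coset
$$[1,3],\quad[1,1],\quad[0,2],\quad[-3,1],$$
respectively. The relations show that this coset lies above every coset with first entry at least $k+2$. So, if $b$ has no unit step, condition (a) of Lemma 4.4 holds.

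It remains to check that $b\not\le y$. We have $r_{22}(y)\le r_{22}(b)$. If $b\le y$, then $r_{22}(\Delta_b/\Delta_y)=0$, and Corollary 4.2 gives $y=b$, which is false. Hence $b$ is join-irreducible.

### 4.6. Type $G_2$

By (4), $b$ is neither $e$ nor $w_0$. The other element of the same length lies above every $x<b$ but not above $b$. So $b$ is join-irreducible.

This completes the proofs of Lemma 4.8, Proposition 4.3 and Theorem B. ∎

### 4.7. A consequence

As [KMM2] observes, the intersection conjecture implies the analogue of Theorem A whenever the Bruhat order is dissective.

**Corollary 4.9.** *Theorem A also holds in types $B$, $C$ and $G_2$.*

*Proof.* In these types, for every join-irreducible $z$, the set $\{y:y\not\ge z\}$ has a greatest element [LS, GK]. So if $w=\bigvee U$, each $z\in\mathbf{JM}(w)$ lies below some $x\in U$. Therefore
$$\Delta_w\subseteq\bigcap_{x\in U}\Delta_x\subseteq\bigcap_{z\in\mathbf{JM}(w)}\Delta_z=\Delta_w.$$
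The converse follows from (1), as in type $A$. ∎
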